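\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: \textit{#2}\smallskip}

\begin{document}
\allowdisplaybreaks

\title[A Helmholtz system with arbitrary cooperative coupling]{Fully nontrivial solutions of a nonlinear Helmholtz system with arbitrary cooperative coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
\[
\begin{cases}
-\Delta u-\mu u=a(x)\big(|u|^{\frac p2}+b(x)|v|^{\frac p2}\big)|u|^{\frac p2-2}u,\\
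-\Delta v-\nu v=a(x)\big(|v|^{\frac p2}+b(x)|u|^{\frac p2}\big)|v|^{\frac p2-2}v
\end{cases}
\]
on $\R^N$ with $\mu,\nu>0$, $\frac{2(N+1)}{N-1}<p<2^*$ and periodic coefficients $a>0$, $b\ge0$. We prove that the associated integral system always has a solution with two nontrivial components, and one of least energy among these. The dual variational method gave such solutions only in the convex range $b\le p-1$, and for $N=2,3$ only for nearly equal $\mu,\nu$ and sufficiently strong coupling. We also show that, in the convex range, a single threshold separates semitrivial from fully nontrivial ground states. This answers a question of Mandel and Scheider.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The subject of this paper is the system of nonlinear Helmholtz equations
\begin{equation}\label{system}
\begin{cases}
-\Delta u-\mu u=a(x)\big(|u|^{\frac p2}+b(x)|v|^{\frac p2}\big)|u|^{\frac p2-2}u&\text{on }\R^N,\\
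-\Delta v-\nu v=a(x)\big(|v|^{\frac p2}+b(x)|u|^{\frac p2}\big)|v|^{\frac p2-2}v&\text{on }\R^N.
\end{cases}
\end{equation}
With $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=2$, our standing assumptions are
\begin{equation}\label{ass}
\begin{gathered}
N\ge2,\qquad \mu,\nu>0,\qquad \frac{2(N+1)}{N-1}<p<2^*,\\
a,b\in L^\infty(\R^N)\text{ are $\Z^N$-periodic},\qquad a\ge a_0>0,\qquad b\ge0 .
\end{gathered}
\end{equation}
They force $p>4$ if $N\in\{2,3\}$ and $p<4$ if $N\ge4$. We write $a_\pm,b_\pm$ for the essential suprema and infima of $a,b$. The right hand side of \eqref{system} is the gradient of
\[
f(x,s,t)=\frac{a(x)}p\big(|s|^p+2b(x)|st|^{\frac p2}+|t|^p\big).
\]
Let $\Psi_\lambda$ be the real part of the outgoing fundamental solution of $-\Delta-\lambda$. We look for real-valued solutions of \eqref{system} which satisfy
\begin{equation}\label{integral}
u=\Psi_\mu*\partial_sf(\cdot,u,v),\qquad v=\Psi_\nu*\partial_tf(\cdot,u,v),\qquad u,v\in L^p(\R^N).
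\end{equation}
Such a solution is \emph{semitrivial} if exactly one component vanishes and \emph{fully nontrivial} if neither does. Its energy is
\[
E(u,v)=\frac{p-2}2\int_{\R^N}f(x,u,v)\dx .
\]
We denote by $e_{\mu\nu}$ the infimum of $E$ over the nontrivial solutions of \eqref{integral}, and call a solution with this energy a \emph{ground state}.

\medskip

For a single equation, Guti\'errez \cite{Gu} and Mandel \cite{Ma19} construct small solutions close to Herglotz waves by contraction arguments. The integral formulation singles out a different class, in which $0$ is isolated. Ev\'equoz and Weth \cite{EW15} and Ev\'equoz \cite{Ev17} introduced a dual variational method for this class and solved $w=\Psi_\lambda*(a|w|^{p-2}w)$ for periodic $a$. We write $c_\lambda$ for the scalar mountain pass level, which is also the least energy of a nontrivial solution of this equation.

The closest earlier work is that of Mandel and Scheider \cite{MS18}, who extended the dual method to \eqref{integral} under the additional hypothesis $b\le p-1$. This is exactly the range in which $f(x,\cdot,\cdot)$ is convex. They obtain a critical point of a dual functional at its mountain pass level $c_{\mu\nu}$, called a dual ground state. They prove that it is fully nontrivial if $p<4$ and $b_->0$. The same holds if $p\geq4$, $b_->\frac{a_+}{a_-}2^{\frac{p-2}2}-1$ and $\mu/\nu$ is close to $1$. If $p\ge4$ and $b_+<2^{\frac{p-2}2}-1$, they show that it is semitrivial. In particular, their results give no fully nontrivial solution for $p>8$. They ask whether the two regimes are separated by a threshold. In \cite{MS20} the same authors obtain fully nontrivial radial solutions by bifurcation for $N=3$, $p=4$ and constant coefficients, a case outside \eqref{ass}. For dual methods applied to another type of Helmholtz system, see \cite{QYZ}.

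\medskip

Our main result is that none of these restrictions is needed for the existence of fully nontrivial solutions.

\begin{thm}[Existence Theorem]\label{thm1}
Assume \eqref{ass}. Then \eqref{integral} has a fully nontrivial solution $(u,v)$ whose energy is minimal among all fully nontrivial solutions. It is a strong solution of \eqref{system} with $u,v\in W^{2,r}(\R^N)\cap C^{1,\alpha}(\R^N)$ for all $r\in[p,\infty)$, $\alpha\in(0,1)$. If $b\not\equiv0$, then $E(u,v)<c_\mu+c_\nu$.
\end{thm}

Next we ask when this solution is a ground state. The level $c_{\mu\nu}$ can be defined for every $b\ge0$, see \eqref{levels} below.

\begin{thm}\label{thm2}
Assume \eqref{ass}. Then ground states exist and $0<e_{\mu\nu}\le c_{\mu\nu}\le\min\{c_\mu,c_\nu\}$.
\begin{enumerate}[label=(\alph*)]
\item If $b\le p-1$, then $e_{\mu\nu}=c_{\mu\nu}$, and $(u,v)\mapsto\nabla_{s,t}f(\cdot,u,v)$ maps the ground states bijectively onto the dual ground states of \cite{MS18}.
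\item If $p<4$ and $b\not\equiv0$, then every ground state is fully nontrivial.
\end{enumerate}
\end{thm}

For $b\equiv0$ all ground states are semitrivial, so (b) settles the question for $N\ge4$. In the remaining dimensions the answer depends on the strength of the coupling.

\begin{thm}\label{thm3}
Assume \eqref{ass} with $p>4$ and $b=\beta b_0$, where $b_0\ge0$ is periodic, $\norm{b_0}_\infty=1$ and $\beta\ge0$. There are numbers $0<\beta_*\le\beta^*<\infty$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $\beta<\beta_*$ every ground state is semitrivial. For $\beta=\beta_*$ there is a fully nontrivial ground state. For $\beta>\beta^*$ every ground state is fully nontrivial.
\item If $\beta_*\le p-1$, then $\beta^*=\beta_*$, and both kinds of ground state occur at $\beta=\beta_*$.
\item $1+\beta_*\ge\big(\frac{a_-}{a_+}\big)^{\frac2p}\max\big\{\frac\mu\nu,\frac\nu\mu\big\}^{1-\frac N2+\frac Np}$.
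\end{enumerate}
\end{thm}

Thus the dual ground states of \cite{MS18} are semitrivial for $\beta<\beta_*$ and fully nontrivial for $\beta>\beta_*$, which answers the threshold question raised there. The exponent in (c) is positive. Hence, for very different $\mu$ and $\nu$, fully nontrivial ground states exist only beyond the convex range. For equal frequencies we obtain an explicit classification. It extends \cite[Corollary 1]{MS18}, for $p\le 8$, to periodic $a$ and to all $\beta\geq0$.

\begin{cor}\label{cor}
Assume \eqref{ass} with $\mu=\nu$, $b\equiv\beta$ and $p\le8$, and let $\beta_p=2^{\frac{p-2}2}-1$.
\begin{enumerate}[label=(\alph*)]
\item A fully nontrivial ground state exists if and only if $p<4$, $\beta>0$ or $p>4$, $\beta\ge\beta_p$.
\item A semitrivial ground state exists if and only if $p<4$, $\beta=0$ or $p>4$, $\beta\le\beta_p$.
\end{enumerate}
\end{cor}

\begin{rmk}
We do not know whether $\beta_*=\beta^*$ when $\beta_*>p-1$, because we cannot show that $e_{\mu\nu}$ is monotone in $\beta$ outside the convex range. Theorem \ref{thm1} is not affected by this. Repulsive coupling and the endpoint values of $p$ are not treated here.
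\end{rmk}

Without convexity the dual functional no longer produces solutions, and we use it only for upper bounds. The solutions come from finite-dimensional linking problems, obtained by replacing the resolvent with operators of finite rank. A logarithmic penalization keeps each component away from zero. A slowly varying cut-off then allows us to pass to the limit, since its only effect on a limit profile is a constant factor, which can be scaled away without raising the energy.

\medskip

We close with a comparison to Schr\"odinger systems. For $\mu,\nu<0$, fully nontrivial solutions were found by Ambrosetti and Colorado \cite{AC}, either as ground states or by a mountain pass between the semitrivial solutions. The sharp threshold for ground states is due to Mandel \cite{Ma15}. These arguments use the positivity of the linear part. Clapp and Szulkin \cite{CS} treat indefinite cooperative systems on bounded domains by linking and find fully nontrivial ground states for large coupling. Linking was also used by Ev\'equoz and Weth \cite{EW14} for Helmholtz equations with compactly supported nonlinearity. In those two settings the negative space has finite dimension and compactness is available, whereas neither holds for \eqref{integral}.

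\section{The dual functional without convexity}

All functions are real-valued. We write $L^r=L^r(\R^N)$, $p'=\frac p{p-1}$, and $\pair\cdot\cdot$ for the duality pairing. For pairs $U=(u,v)$ we put $\norm U_r^r=\norm u_r^r+\norm v_r^r$. As in \cite{MS18}, a bar marks a dual variable. Let
\[
K_\lambda\varphi=a^{\frac1p}\,\Psi_\lambda*(a^{\frac1p}\varphi),\qquad K(\varphi,\psi)=(K_\mu\varphi,K_\nu\psi).
\]
These operators commute with translations in $\Z^N$. We use the following facts, which rest on the resolvent estimates of \cite{KRS,Gu}. For $N\geq 3$ see Theorems 2.1 and 3.1, Lemma 4.1 and Proposition A.1 in \cite{EW15}; for $N=2$ see Theorems 2.1 and 3.1 and Section 3 in \cite{Ev17}. The reduction to $\lambda=1$ is given by $\Psi_\lambda(x)=\lambda^{\frac{N-2}2}\Psi_1(\sqrt\lambda x)$.

\begin{enumerate}[label=(K\arabic*)]
\item $\Psi_\lambda$ is locally integrable and positive near the origin. Convolution with $\Psi_\lambda$ extends to a bounded symmetric operator $L^{p'}\to L^p$, and $(-\Delta-\lambda)(\Psi_\lambda*\varphi)=\varphi$.
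\item $1_BK_\lambda:L^{p'}\to L^p$ is compact for every bounded measurable set $B$.
\item (Nonvanishing.) Let $(\varphi_n)$ be bounded in $L^{p'}$ with $\limsup|\pair{K_\lambda\varphi_n}{\varphi_n}|>0$. Then there are $r,\zeta>0$ and $x_n\in\Z^N$ such that $\int_{B_r(x_n)}|\varphi_n|^{p'}\dx\ge\zeta$ along a subsequence.
\end{enumerate}

For $\beta\ge0$ let
\[
g_\beta(s,t)=\frac1p\big(|s|^p+2\beta|st|^{\frac p2}+|t|^p\big).
\]
Given a pair $U\in L^p\times L^p$, we always write $\bar U=(\bar u,\bar v)=\nabla g_{b(\cdot)}(U)$. The substitution $U=a^{1/p}(u,v)$ turns \eqref{integral} into
\begin{equation}\label{normal}
U=K\bar U,
\end{equation}
and the energy into
\[
E(U)=\frac{p-2}{2p}M(U),\qquad\text{where }M(U)=p\int_{\R^N}g_{b(x)}(U)\dx=\pair U{\bar U}.
\]
From now on, a \emph{solution} is a solution $U=(u,v)$ of \eqref{normal}. Since $b\ge0$, and by H\"older's inequality, every pair satisfies
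\begin{equation}\label{basic}
\norm u_p^p\le\pair u{\bar u},\qquad \norm{\bar u}_{p'}\le(1+b_+)\norm U_p^{\frac p2}\norm u_p^{\frac p2-1},
\end{equation}
and likewise for $v$. In particular $\norm U_p^p\le M(U)$ and $\norm{\bar U}_{p'}\le C\norm U_p^{p-1}$.

The Legendre transform
\[
h_\beta(\bar s,\bar t)=\sup_{s,t\in\R}\big(s\bar s+t\bar t-g_\beta(s,t)\big)
\]
is defined whether or not $g_\beta$ is convex. The next lemma is proved in the appendix; compare \cite[Lemma 1]{MS18}.

\begin{lem}\label{lemh}
Let $\beta\ge0$.
\begin{enumerate}[label=(\alph*)]
\item $h_\beta$ is continuous, even in each variable and homogeneous of degree $p'$, and
\[
\max\{|\bar s|,|\bar t|\}^{p'}\le p'h_\beta(\bar s,\bar t)\le p'h_0(\bar s,\bar t)=|\bar s|^{p'}+|\bar t|^{p'}.
\]
\item If $\beta<\beta'$, then $(1+\beta'-\beta)^{1-p'}h_\beta\le h_{\beta'}\le h_\beta$. The last inequality is strict where $\bar s\bar t\ne0$.
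\item If $0<\beta\le1$ and $\eta>0$, then $p'h_\beta(1,\eta)\le\big(1+\beta^{-\frac2{p-2}}\eta^{\frac p{p-2}}\big)^{\frac{p-2}{p-1}}$.
\item $p'h_\beta(1,1)\to1$ as $\beta\to\infty$.
\item If $\beta\le p-1$, then $\nabla h_\beta=(\nabla g_\beta)^{-1}$ and $h_\beta(\nabla g_\beta)=(p-1)g_\beta$.
\end{enumerate}
\end{lem}

For $\bar W\in L^{p'}\times L^{p'}$ we set
\[
H(\bar W)=\int_{\R^N}h_{b(x)}(\bar W)\dx,\qquad J(\bar W)=H(\bar W)-\frac12\pair{K\bar W}{\bar W}.
\]
If $\bar W\ne0$, homogeneity gives
\begin{equation}\label{F}
F(\bar W):=\sup_{\tau>0}J(\tau\bar W)=\frac{p-2}{2p}\,\frac{\big(p'H(\bar W)\big)^{\frac{2(p-1)}{p-2}}}{\pair{K\bar W}{\bar W}_+^{\frac p{p-2}}}\in(0,\infty].
\end{equation}
By (K1), the number $S_\lambda=\sup\{\pair{K_\lambda\varphi}\varphi:\norm\varphi_{p'}=1\}$ is positive and finite. We define
\begin{equation}\label{levels}
c_{\mu\nu}=\inf_{\bar W\ne0}F(\bar W),\qquad c_\lambda=\frac{p-2}{2p}S_\lambda^{-\frac p{p-2}}.
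\end{equation}
Pairs with one vanishing component show that $c_{\mu\nu}\le\min\{c_\mu,c_\nu\}$. If $b\le p-1$, then $J(\bar W)$ is the dual functional of \cite{MS18} evaluated at $a^{1/p}\bar W$, and $c_{\mu\nu}$ is its mountain pass level by \cite[Lemma 4]{MS18}.

\begin{lem}\label{lower}
Let $U=(u,v)$ be a solution with $u\ne0$.
\begin{enumerate}[label=(\alph*)]
\item $\norm U_p\ge c$ for a constant $c>0$ independent of $U$.
\item If $v=0$, then $E(U)\ge c_\mu$.
\item If $p>4$, then $1\le S_\mu(1+b_+)\norm U_p^{\frac p2}\norm u_p^{\frac p2-2}$.
\end{enumerate}
The same statements hold with the roles of $(u,\mu)$ and $(v,\nu)$ exchanged.
\end{lem}

\begin{proof}
Part (a) follows from $\norm U_p\le C\norm U_p^{p-1}$. In (b) and (c) we have $\bar u=Vu$ with
\[
V=\big(|u|^{\frac p2}+b|v|^{\frac p2}\big)|u|^{\frac p2-2}\ge0,\qquad V\in L^{\frac p{p-2}}.
\]
H\"older's inequality gives
\[
0<\int_{\R^N} Vu^2\dx=\pair{K_\mu\bar u}{\bar u}\le S_\mu\norm{Vu}_{p'}^2\le S_\mu\norm V_{\frac p{p-2}}\int_{\R^N} Vu^2\dx,
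\]
so $1\le S_\mu\norm V_{p/(p-2)}$. In case (b) this norm equals $\norm u_p^{p-2}$. In case (c) it is at most $(1+b_+)\norm U_p^{p/2}\norm u_p^{p/2-2}$.
\end{proof}

By (b), a fully nontrivial solution of the system with $b\equiv0$ has energy at least $c_\mu+c_\nu$.

\section{Compactness and linking}

We call a bounded sequence $(U_n)$ in $L^p\times L^p$ \emph{admissible} if there are Lipschitz functions $\chi_n:\R^N\to[0,1]$, with Lipschitz constants tending to zero, such that
\[
U_n-\chi_nK(\chi_n\bar U_n)\to0\qquad\text{in }L^p\times L^p .
\]
Every bounded sequence of solutions is admissible, with $\chi_n\equiv1$. The translation argument in the next proof is adapted from \cite{EW15}.

\begin{prop}\label{compact}
Let $U_n=(u_n,v_n)$ be admissible with $\limsup E(U_n)\le L$.
\begin{enumerate}[label=(\alph*)]
\item If $\inf\norm{U_n}_p>0$, there is a nontrivial solution with energy at most $L$.
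\item If $\inf\norm{u_n}_p>0$, $\inf\norm{v_n}_p>0$ and $L<c_\mu+c_\nu$, there is a fully nontrivial solution with energy at most $L$.
\end{enumerate}
\end{prop}

\begin{proof}
We pass to subsequences without further notice.

\step1{Extraction of a profile.}

Suppose that $\inf\norm{u_n}_p>0$. By \eqref{basic},
\[
\pair{K_\mu(\chi_n\bar u_n)}{\chi_n\bar u_n}=\pair{u_n}{\bar u_n}+o(1)\ge\norm{u_n}_p^p+o(1).
\]
Hence (K3) yields $x_n\in\Z^N$ and $r,\zeta>0$ with
\begin{equation}\label{nonvanish}
\int_{B_r(x_n)}|\chi_n\bar u_n|^{p'}\dx\ge\zeta .
\end{equation}
We may assume that $\chi_n(\cdot+x_n)$ converges locally uniformly to a constant $\sigma\in[0,1]$, and that $\bar U_n(\cdot+x_n)$ converges weakly in $L^{p'}\times L^{p'}$ to some $Y$. Then $(\chi_n\bar U_n)(\cdot+x_n)\rightharpoonup\sigma Y$. By (K2) and admissibility,
\[
U_n(\cdot+x_n)\to Z:=\sigma^2KY\qquad\text{in }L^p_{\rm loc}.
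\]
Since $b$ is periodic, it follows that $\bar U_n(\cdot+x_n)\to\bar Z$ in $L^{p'}_{\rm loc}$. Thus $Y=\bar Z$ and $Z=\sigma^2K\bar Z$. By \eqref{nonvanish}, $\sigma>0$ and the first component of $Z$ is nonzero. By homogeneity, $\sigma^{\frac2{p-2}}Z$ is a solution, and
\[
E(\sigma^{\frac2{p-2}}Z)\le E(Z)\le L .
\]
The same argument applies to the second component. This proves (a).

\step2{Proof of (b).}

Step 1 gives points $x_n,x_n'\in\Z^N$ and profiles $Z,Z'$ such that the first component of $Z$ and the second component of $Z'$ are nonzero. If one of the profiles is fully nontrivial, we are done. Suppose that both are semitrivial. Then $|x_n-x_n'|\to\infty$, since otherwise $Z'$ would be a translate of $Z$. For each $R>0$, the balls $B_R(x_n)$ and $B_R(x_n')$ are therefore eventually disjoint. As the energy density is nonnegative, we get $L\ge E(Z)+E(Z')$. Lemma \ref{lower} (b), applied to the rescaled profiles, gives $E(Z)\ge c_\mu$ and $E(Z')\ge c_\nu$. This contradicts $L<c_\mu+c_\nu$.
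\end{proof}

Admissible sequences will come from the following variant of the linking theorem of Rabinowitz \cite{Ra}. Its proof is in the appendix.

\begin{lem}\label{link}
For $i=1,\dots,m$, let $Q_i$ be a nondegenerate quadratic form on a finite-dimensional real space $X_i$. Let $X_i=X_i^+\oplus X_i^-$ be a $Q_i$-orthogonal splitting into a positive and a negative definite subspace, and let $\omega_i\in X_i^+\setminus\{0\}$. Put
\begin{align*}
\Omega&=\{z\in X_1\times\dots\times X_m:\ Q_i(z_i)>0\text{ for all }i\},\\
\Sigma&=\{z\in\Omega:\ z_i=\tau_i\omega_i+y_i\text{ with }\tau_i>0,\ y_i\in X_i^-\text{ for all }i\}.
\end{align*}
If $\Phi\in C^1(\Omega)$ and $\{\Phi\ge c\}$ is compact for every $c\in\R$, then $\Phi$ has a critical point $z$ with $\Phi(z)\le\sup_\Sigma\Phi$.
\end{lem}

The next proposition takes the place of the dual mountain pass theorem.

\begin{prop}\label{key}
Let $\bar W=(\bar w_1,\bar w_2)\in L^{p'}\times L^{p'}$.
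\begin{enumerate}[label=(\alph*)]
\item If $\pair{K\bar W}{\bar W}>0$, there is a nontrivial solution with energy at most $F(\bar W)$.
\item Let $p>4$, $\pair{K_\mu\bar w_1}{\bar w_1}>0$, $\pair{K_\nu\bar w_2}{\bar w_2}>0$ and
\[
L:=\sup_{\tau_1,\tau_2>0}J(\tau_1\bar w_1,\tau_2\bar w_2)<c_\mu+c_\nu .
\]
Then there is a fully nontrivial solution with energy at most $L$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both parts at once by splitting pairs into $m$ blocks, $U=(U^1,\dots,U^m)$. In case (a) we take $m=1$, $U^1=U$ and $K^1=K$. In case (b) we take $m=2$, $U^1=u$, $U^2=v$, $K^1=K_\mu$ and $K^2=K_\nu$. In both cases we put
\[
k_i=\pair{K^i\bar W^i}{\bar W^i}>0,\qquad\tau\bar W=(\tau_i\bar W^i)_i,\qquad L=\sup_{\tau\in(0,\infty)^m}J(\tau\bar W)<\infty .
\]
By Proposition \ref{compact}, it suffices to find an admissible sequence with $\limsup E(U_n)\le L$ and $\inf_n\norm{U_n^i}_p>0$ for each $i$.

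\step1{Operators of finite rank.}

Fix $\chi\in C_c^\infty(\R^N)$ with $0\le\chi\le1$ and $\chi(0)=1$, and let $\chi_n=\chi(\cdot/n)$. The operator $A=\chi_nK^i\chi_n$ is symmetric, and it is compact by (K2). Let $P_j$ replace a function by its average on each dyadic cube of side $2^{-j}$ in $[-j,j]^N$, and by zero elsewhere. The $P_j$ are symmetric contractions of finite rank on $L^p$ and $L^{p'}$, and they converge strongly to the identity. Hence $\norm{P_jA-A}\to0$, and by duality $\norm{AP_j-A}\to0$. Taking $T_n^i=P_jAP_j$ with $j$ large, we obtain symmetric operators of finite rank such that
\begin{equation}\label{approx}
\norm{T_n^i}\le\norm{K^i},\qquad\norm{T_n^i-\chi_nK^i\chi_n}\le\frac1n .
\end{equation}
Since $\chi_n\bar W\to\bar W$ in $L^{p'}\times L^{p'}$, we have $k_{i,n}:=\pair{T_n^i\bar W^i}{\bar W^i}\to k_i$. From now on $n\geq2$ is so large that all $k_{i,n}$ are positive.

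\step2{The penalized problem.}

Let $X_i$ be the range of $T_n^i$. The formula
\begin{equation}\label{form}
Q_i(y,T_n^i\psi)=\pair y\psi\qquad(y\in X_i)
\end{equation}
defines a bilinear form on $X_i$. It is well defined and symmetric because $T_n^i$ is symmetric, and it is clearly nondegenerate. We write $Q_i(y)=Q_i(y,y)$. The vector $\omega_i=T_n^i\bar W^i$ satisfies $Q_i(\omega_i)=k_{i,n}>0$, so we may choose a splitting as in Lemma \ref{link} with $\omega_i\in X_i^+$. On $\Omega$ consider
\[
\Phi_n(U)=\frac12\sum_{i=1}^m\Big(Q_i(U^i)+\frac1n\log Q_i(U^i)\Big)-\frac1pM(U).
\]
Since $M(U)\ge\norm U_p^p$ and $p>2$, this $C^1$ function tends to $-\infty$ at infinity and at the boundary of $\Omega$. Its superlevel sets are therefore compact.

Let $U\in\Sigma$, say $U^i=\tau_i\omega_i+y_i$. Then $Q_i(U^i)\le\tau_i^2k_{i,n}$, and by \eqref{form}
\[
\pair{U^i}{\bar W^i}=Q_i(U^i,\omega_i)=\tau_ik_{i,n}.
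\]
The definition of the Legendre transform gives, without any use of convexity,
\[
\frac1pM(U)\ge\pair U{\tau\bar W}-H(\tau\bar W)=\sum_i\tau_i^2k_{i,n}-H(\tau\bar W).
\]
Put $\rho_n=(1-\frac1n)\min_i(k_{i,n}/k_i)$, so that $\rho_n\to1$. Using $\log s\le s$ and then homogeneity, we find
\[
\Phi_n(U)\le H(\tau\bar W)-\frac{\rho_n}2\sum_i\tau_i^2k_i
=\rho_n^{-\frac p{p-2}}J\big(\rho_n^{\frac{p-1}{p-2}}\tau\bar W\big)\le\rho_n^{-\frac p{p-2}}L .
\]
Lemma \ref{link} now yields critical points $U_n$ of $\Phi_n$ with
\begin{equation}\label{upper}
\Phi_n(U_n)\le L+o(1).
\end{equation}

\step3{Uniform bounds.}

Abbreviate $q_i=Q_i(U_n^i)>0$, $M_n=M(U_n)$ and $\theta_i=q_i/(q_i+\frac1n)\in(0,1)$. Testing $\Phi_n'(U_n)=0$ with $T_n^i\psi$ for arbitrary $\psi$, we obtain from \eqref{form}
\begin{equation}\label{EL}
U_n^i=\theta_iT_n^i\bar U_n^i,\qquad q_i=\theta_i\pair{U_n^i}{\bar U_n^i},\qquad M_n=\sum_i\Big(q_i+\frac1n\Big).
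\end{equation}
Let $\gamma=p-2$ in case (a) and $\gamma=\frac p2-2$ in case (b). In both cases $0<\gamma\le p-2$; this is where $p>4$ enters. By \eqref{basic},
\[
\norm{\bar U_n^i}_{p'}\le C\norm{U_n^i}_p^{1+\gamma}M_n^{\frac{p-2-\gamma}p}.
\]
Here and below the constants do not depend on $n$. Since $U_n^i\ne0$, \eqref{approx} and \eqref{EL} imply
\begin{equation}\label{away}
1\le C\,\theta_i\norm{U_n^i}_p^{\gamma}\,M_n^{\frac{p-2-\gamma}p}.
\end{equation}
Moreover $\theta_i\le\theta_i^{\gamma/p}$, and $\theta_i\norm{U_n^i}_p^p\le q_i$ by \eqref{basic} and \eqref{EL}. Hence \eqref{away} gives
\begin{equation}\label{qlow}
q_i\ge c\,M_n^{-\frac{p-2-\gamma}\gamma}.
\end{equation}
By \eqref{EL} and \eqref{qlow},
\[
\Phi_n(U_n)=\frac{p-2}{2p}M_n+\frac1{2n}\sum_i(\log q_i-1)\ge\frac{p-2}{2p}M_n-\frac Cn(1+\log_+M_n).
\]
Together with \eqref{upper}, this shows that $M_n$ is bounded and that $\limsup E(U_n)\le L$. Now \eqref{away} bounds $\norm{U_n^i}_p$ from below, and \eqref{qlow} shows that $\theta_i\to1$. Finally,
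\[
U_n^i-\chi_nK^i(\chi_n\bar U_n^i)=(\theta_i-1)T_n^i\bar U_n^i+(T_n^i-\chi_nK^i\chi_n)\bar U_n^i\to0
\]
by \eqref{approx}. Thus $(U_n)$ is admissible.
\end{proof}

\section{Energy levels and the proof of Theorem \ref{thm2}}

\begin{lem}\label{ground}
\begin{enumerate}[label=(\alph*)]
\item The level $e_{\mu\nu}$ is attained, and $0<e_{\mu\nu}\le c_{\mu\nu}$.
\item For each $\lambda>0$ there is $w_\lambda\in L^p\cap L^\infty$, nonzero almost everywhere, such that $\bar w_\lambda:=|w_\lambda|^{p-2}w_\lambda$ satisfies
\[
w_\lambda=K_\lambda\bar w_\lambda,\qquad\pair{K_\lambda\bar w_\lambda}{\bar w_\lambda}=\norm{\bar w_\lambda}_{p'}^{p'}=\frac{2p}{p-2}c_\lambda .
\]
\item A semitrivial ground state exists if and only if $e_{\mu\nu}=\min\{c_\mu,c_\nu\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Proposition \ref{key} (a) shows that nontrivial solutions exist and that $e_{\mu\nu}\le c_{\mu\nu}$. A minimizing sequence of nontrivial solutions is bounded, and it is bounded away from zero by Lemma \ref{lower} (a). So $e_{\mu\nu}>0$, and Proposition \ref{compact} (a) provides a ground state.

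(b) Existence goes back to \cite{EW15,Ev17}, but it also follows from (a). Indeed, take $b\equiv0$ and $\mu=\nu=\lambda$. A nonzero component $w_\lambda$ of a ground state solves the scalar equation with energy at most $c_\lambda$, and equality holds by Lemma \ref{lower} (b). The function $w=a^{-1/p}w_\lambda$ is bounded and belongs to $W^{2,p}(\R^N)$, see Section \ref{reg}. It solves $-\Delta w=Vw$ with $V=\lambda+a|w|^{p-2}\in L^\infty$. A solution of such an equation which vanishes on a set of positive measure has a zero of infinite order \cite{dFG}, and then it vanishes identically \cite{JK}. Hence $w_\lambda\ne0$ almost everywhere.

(c) By (b) and Lemma \ref{lower} (b), the least energy of a semitrivial solution is $\min\{c_\mu,c_\nu\}$, and it is attained.
\end{proof}

To push the level below $\min\{c_\mu,c_\nu\}$ we use a test pair of the kind introduced in the proof of \cite[Theorem 2 (a)]{MS18}. By symmetry we assume $c_\mu\le c_\nu$ from now on. Call a bounded set $A$ of positive measure \emph{small} if $\Psi_\nu(x-y)>0$ for all distinct $x,y\in A$. By (K1), every set of positive measure has a small subset.

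\begin{lem}\label{test}
For each small set $A$ there is $\kappa>0$, independent of $b$, with the following property. If $b\ge\beta$ on $A$, then for all $\eta>0$
\[
c_{\mu\nu}\le c_\mu\,\frac{\big(p'h_\beta(1,\eta)\big)^{\frac{2(p-1)}{p-2}}}{(1+\kappa\eta^2)^{\frac p{p-2}}} .
\]
\end{lem}

\begin{proof}
Let $\varphi=|\bar w_\mu|1_A$ and $D=\frac{2p}{p-2}c_\mu$. Since $\varphi>0$ almost everywhere on $A$ and $A$ is small, $\kappa:=\pair{K_\nu\varphi}\varphi/D$ is positive. For $\bar W=(\bar w_\mu,\eta\varphi)$ we have $\pair{K\bar W}{\bar W}=D(1+\kappa\eta^2)$. Lemma \ref{lemh} (a), (b) give $h_{b(x)}(\bar W)\le h_\beta(1,\eta)|\bar w_\mu|^{p'}$ both on and off $A$. Hence $H(\bar W)\le Dh_\beta(1,\eta)$, and the claim follows from \eqref{F}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
The first assertion follows from Lemma \ref{ground} (a) and \eqref{levels}.

(a) Let $b\le p-1$. By Lemma \ref{lemh} (e), the map $U\mapsto\bar U$ is a bijection between the solutions and the critical points of $J$. For a nontrivial solution $U$, the same lemma gives $p'H(\bar U)=M(U)=\pair{K\bar U}{\bar U}$. Therefore
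\begin{equation}\label{convex}
E(U)=J(\bar U)=F(\bar U)\ge c_{\mu\nu}.
\end{equation}
It follows that $e_{\mu\nu}=c_{\mu\nu}$, and that $U$ is a ground state exactly when $\bar U$ is a critical point of $J$ at the level $c_{\mu\nu}$.

(b) Since $b\not\equiv0$, there are $\beta\in(0,1]$ and a small set $A$ on which $b\ge\beta$. For $p<4$ we have $\frac p{p-2}>2$, so Lemma \ref{lemh} (c) gives $p'h_\beta(1,\eta)\le1+o(\eta^2)$ as $\eta\to0$. Lemma \ref{test} with small $\eta$ yields $e_{\mu\nu}\le c_{\mu\nu}<c_\mu$. By Lemma \ref{ground} (c), no ground state is semitrivial.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm3}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
The regularity of all solutions of \eqref{integral} is shown in Section \ref{reg}. If $b\equiv0$, then $(w_\mu,w_\nu)$ is fully nontrivial and has the least possible energy $c_\mu+c_\nu$. If $b\not\equiv0$ and $p<4$, any ground state has the required properties by Theorem \ref{thm2}. It remains to treat $b\not\equiv0$ and $p>4$.

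Let $j(\tau)=\frac{2p}{p-2}\big(\frac{\tau^{p'}}{p'}-\frac{\tau^2}2\big)$ for $\tau\ge0$. Then $j\le1$, with equality only at $\tau=1$. Lemma \ref{lemh} (a) and Lemma \ref{ground} (b) give
\[
J(\tau_1\bar w_\mu,\tau_2\bar w_\nu)\le c_\mu j(\tau_1)+c_\nu j(\tau_2)\le c_\mu+c_\nu\qquad(\tau_1,\tau_2\ge0).
\]
The second inequality is strict unless $\tau_1=\tau_2=1$. At that point the first one is strict by Lemma \ref{lemh} (b), because $b\,\bar w_\mu\bar w_\nu\ne0$ on a set of positive measure. The left hand side is continuous and tends to $-\infty$ as $|\tau|\to\infty$. Its supremum is thus attained and smaller than $c_\mu+c_\nu$. By Proposition \ref{key} (b), there is a fully nontrivial solution with energy below $c_\mu+c_\nu$.

Let $(U_n)$ minimize $E$ among the fully nontrivial solutions. This sequence is bounded, and by Lemma \ref{lower} (c) both components stay away from zero. Since the infimum is smaller than $c_\mu+c_\nu$, Proposition \ref{compact} (b) shows that it is attained.
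\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
We write $e(\beta)$, $c(\beta)$, $F_\beta$ for $e_{\mu\nu}$, $c_{\mu\nu}$, $F$ with $b=\beta b_0$. Recall that $e(\beta)\le c(\beta)\le c_\mu\le c_\nu$, and that $c_\mu,c_\nu$ do not depend on $\beta$. Define
\begin{align*}
\beta_*&=\inf\{\beta\ge0:\text{ a fully nontrivial ground state exists}\},\\
\beta^*&=\sup\{\beta\ge0:\text{ a semitrivial ground state exists}\}.
\end{align*}
For $\beta=0$ all ground states are semitrivial, so the second set is nonempty.

\step1{We have $\beta_*\le\beta^*<\infty$.}

Choose a small set $A$ on which $b_0\ge\frac12$. Lemma \ref{test} with $\eta=1$ and Lemma \ref{lemh} (d) give
\[
\limsup_{\beta\to\infty}c(\beta)\le c_\mu(1+\kappa)^{-\frac p{p-2}}<c_\mu .
\]
By Lemma \ref{ground} (c), $\beta^*<\infty$. For $\beta>\beta^*$ ground states exist and are fully nontrivial, hence $\beta_*\le\beta^*$.

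\step2{There is a fully nontrivial ground state for $\beta=\beta_*$.}

Take $\beta_n\to\beta_*$ with corresponding fully nontrivial ground states $U_n$. Their energies are at most $c_\mu$, so $(U_n)$ is bounded. By Lemma \ref{lower} (c), both components stay away from zero. Replacing $\beta_n$ by $\beta_*$ changes $\bar U_n$ (in $L^{p'}\times L^{p'}$) and $E(U_n)$ by $O(|\beta_n-\beta_*|)$. Thus $(U_n)$ is admissible for $b=\beta_*b_0$, and Proposition \ref{compact} (b) gives a fully nontrivial solution with energy at most $c_\mu$. If $e(\beta_*)=c_\mu$, this solution is a ground state. Otherwise all ground states are fully nontrivial by Lemma \ref{ground} (c). In particular $\beta_*>0$, and (a) is proved.

\step3{Proof of (b).}

Let $\beta_*\le p-1$, and let $U=(u,v)$ be a fully nontrivial ground state for $\beta_*$. The set $\{b_0uv\ne0\}$ has positive measure. Otherwise $U$ would solve the uncoupled system and have energy at least $c_\mu+c_\nu$. On this set $\bar u\bar v\ne0$, where $\bar U$ is formed with $b=\beta_*b_0$. For every $\beta>\beta_*$, Lemma \ref{lemh} (b), \eqref{F} and \eqref{convex} therefore give
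\[
e(\beta)\le c(\beta)\le F_\beta(\bar U)<F_{\beta_*}(\bar U)=e(\beta_*)\le c_\mu .
\]
No convexity is needed at the parameter $\beta$. By Lemma \ref{ground} (c), $\beta^*=\beta_*$.

For $\beta<\beta_*$ we have $c(\beta)=e(\beta)=c_\mu$. Lemma \ref{lemh} (b) and \eqref{F} yield
\[
c(\beta_*)\ge(1+\beta_*-\beta)^{-\frac2{p-2}}c_\mu .
\]
Letting $\beta\nearrow\beta_*$ and using Theorem \ref{thm2} (a), we get $e(\beta_*)=c(\beta_*)=c_\mu$. So there is also a semitrivial ground state at $\beta_*$.

\step4{Proof of (c).}

A fully nontrivial ground state $U$ at $\beta_*$ satisfies $\norm U_p^{p-2}\le M(U)^{\frac{p-2}p}\le S_\mu^{-1}$, because $E(U)\le c_\mu$. Lemma \ref{lower} (c) for the second component then gives $1+\beta_*\ge S_\mu/S_\nu$. Since $S_\mu\ge S_\nu$, this quotient is the larger of $S_\mu/S_\nu$ and its inverse. Let $S^0$ be the value of $S_1$ for $a\equiv1$. By the scaling of $\Psi_\lambda$,
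\[
a_-^{\frac2p}S^0\le\lambda^{1-\frac N2+\frac Np}S_\lambda\le a_+^{\frac2p}S^0 ,
\]
and (c) follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
For $p<4$ the claim follows from Theorem \ref{thm2} (b) and the fact that ground states are semitrivial when $b\equiv0$. Let $4<p\le8$, so that $\beta_p\le p-1$. For $\beta<\beta_p$, all ground states are semitrivial by \cite[Theorem 3]{MS18} and Theorem \ref{thm2} (a). Hence $\beta_*\ge\beta_p$. On the other hand, $(1+\beta)^{-\frac1{p-2}}(w_\mu,w_\mu)$ is a solution with energy $2(1+\beta)^{-\frac2{p-2}}c_\mu$, which is less than $c_\mu$ for $\beta>\beta_p$. Hence $\beta^*\le\beta_p$, and Theorem \ref{thm3} (a), (b) complete the proof.
\end{proof}

\begin{rmk}
The equality $e_{\mu\nu}=c_{\mu\nu}$ fails for large coupling. For $\mu=\nu$ and $b\equiv\beta$, the last proof shows that $e_{\mu\mu}\to0$ as $\beta\to\infty$, whereas Lemma \ref{lemh} (a) gives $c_{\mu\mu}\ge2^{-\frac p{p-2}}c_\mu$. Thus minimizing $F$ cannot yield the ground states in this regime.
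\end{rmk}

\section{Appendix}

\subsection{Proof of Lemma \ref{lemh}}
(a) We have $g_\beta\ge g_0$, with equality on the coordinate axes. Taking the supremum over the axes gives the lower bound, and comparison with $g_0$ gives the upper bound. Evenness and homogeneity are inherited from $g_\beta$. Being finite and convex, $h_\beta$ is continuous.

(b) Since $2|st|^{p/2}\le|s|^p+|t|^p$, we have $g_\beta\le g_{\beta'}\le(1+\beta'-\beta)g_\beta$. This gives both inequalities. Let $\bar s\bar t\ne0$. The supremum defining $h_{\beta'}(\bar s,\bar t)$ is attained at a point with $\nabla g_{\beta'}(s,t)=(\bar s,\bar t)$. As $p>2$, this forces $st\ne0$. Therefore
\[
h_{\beta'}(\bar s,\bar t)=s\bar s+t\bar t-g_{\beta'}(s,t)<s\bar s+t\bar t-g_\beta(s,t)\le h_\beta(\bar s,\bar t).
\]

(c) For $\beta\le1$ we have $g_\beta\ge\frac1p\,n^p$ with the norm $n(s,t)=(|s|^{p/2}+\beta|t|^{p/2})^{2/p}$. Thus $h_\beta\le\frac1{p'}n_*^{p'}$, where
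\[
n_*(\bar s,\bar t)=\big(|\bar s|^{\frac p{p-2}}+\beta^{-\frac2{p-2}}|\bar t|^{\frac p{p-2}}\big)^{\frac{p-2}p}
\]
is the dual norm.

(d) Let $(s_\beta,t_\beta)$ maximize $s+t-g_\beta(s,t)$. The maximum is nonnegative, so these points and the numbers $\beta|s_\beta t_\beta|^{p/2}$ are bounded. Every limit point as $\beta\to\infty$ therefore lies on a coordinate axis, where $s+t-g_0(s,t)\le\frac1{p'}$. Hence $\limsup p'h_\beta(1,1)\le1$. The reverse inequality is contained in (a).

(e) For $\beta\le p-1$, \cite[Proposition 1]{MS18} states that $g_\beta$ is strictly convex and that $h_\beta$ is differentiable with $\nabla h_\beta=(\nabla g_\beta)^{-1}$. By convexity and Euler's identity, $h_\beta(\nabla g_\beta(z))=z\cdot\nabla g_\beta(z)-g_\beta(z)=(p-1)g_\beta(z)$. \qed

\subsection{Proof of Lemma \ref{link}}
Let $z_i^-$ denote the component of $z_i$ in $X_i^-$, and define
\[
\pi(z)=\big(z_i^-,\,Q_i(z_i)-1\big)_{i=1,\dots,m}\in\prod_{i=1}^m(X_i^-\times\R).
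\]
The set $\Gamma=\pi^{-1}(0)$ is a product of spheres in the spaces $X_i^+$, hence a compact subset of $\Omega$. It meets $\Sigma$ exactly at $z^0=(Q_i(\omega_i)^{-1/2}\omega_i)_i$. Thus $\alpha:=\min_\Gamma\Phi$ and $\Lambda:=\sup_\Sigma\Phi$ satisfy $\alpha\le\Lambda<\infty$.

Suppose that the compact set $\mathcal C=\{\alpha-1\le\Phi\le\Lambda\}$ contains no critical point. A partition of unity gives a smooth vector field $Y$ with compact support in $\{\Phi>\alpha-2\}$ such that $\Phi'[Y]\le0$ on $\Omega$ and $\Phi'[Y]\le-1$ on $\mathcal C$. Let $\eta_t$ be its flow and $t_0=\Lambda-\alpha+1$. Then $\Phi\le\alpha-1$ on $\eta_{t_0}(\Sigma)$, so $\eta_{t_0}(\Sigma)$ does not meet $\Gamma$.

The set $D=\{z\in\Sigma:\Phi(z)>\alpha-2\}$ is open and bounded in the space $\prod_i(\R\omega_i\oplus X_i^-)$, which has the same dimension as the target of $\pi$. Its closure lies in the compact subset $\{\Phi\ge\alpha-2\}$ of $\Omega$. Since $Q_i(\tau_i\omega_i+y_i)>0$ requires $\tau_i\ne0$, we get $\overline D\subset\Sigma$ and hence $\Phi=\alpha-2$ on $\partial D$. On $\partial D$ we therefore have $\pi\circ\eta_t=\pi\ne0$ for all $t$. The only zero of $\pi$ in $D$ is $z^0$, and it is nondegenerate. By the homotopy invariance of the Brouwer degree,
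\[
\deg(\pi\circ\eta_{t_0},D,0)=\deg(\pi,D,0)=\pm1 .
\]
So $\eta_{t_0}(D)$ meets $\Gamma$, a contradiction. \qed

\subsection{Regularity of solutions of \eqref{integral}}\label{reg}
Let $(u,v)$ solve \eqref{integral}, and let $\mathcal B$ be the kernel of $(1-\Delta)^{-1}$. By (K1),
\[
u=\mathcal B*\big((1+\mu)u+\partial_sf(\cdot,u,v)\big),
\]
and similarly for $v$. By Young's inequality, convolution with $\mathcal B$ maps $L^{r}$ to $L^{\rho}$ whenever $0\le\frac1r-\frac1\rho<\frac2N$. Since $p<2^*$, we can fix $0<\eps<\frac2N-\frac{p-2}p$.

Suppose that $u,v\in L^r$ with $p\le r<\infty$, and put $\frac1\rho=\max\{\frac1r-\eps,0\}$. The nonlinear terms belong to $L^{r/(p-1)}$, and
\[
0\le\frac1r-\frac1\rho\le\frac{p-1}r-\frac1\rho\le\frac{p-2}p+\eps<\frac2N .
\]
Hence $u,v\in L^\rho$. After finitely many steps we reach $u,v\in L^p\cap L^\infty$. Then $(1-\Delta)u$ and $(1-\Delta)v$ lie in $L^r$ for all $r\in[p,\infty)$, so $u,v\in W^{2,r}(\R^N)$ for these $r$. The Sobolev embedding gives $u,v\in C^{1,\alpha}(\R^N)$ for all $\alpha\in(0,1)$. \qed

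\end{document}
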